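# The longest memory that can be determined from a finite sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many observations are needed to determine the memory of a Markov chain on $L$ symbols. For rapidly mixing chains of memory at most $M$, whose block entropy has a kink of fixed size at the true memory, the answer is $M^{-1/7}L^{6M/7}$ up to constant factors. Hence $N$ observations resolve memories up to $\frac76\log_LN+\frac16\log_L\log N+O(1)$, and no method can do better. Existing block entropy criteria and the usual information criteria stop near $\log_LN$. The limit is attained by an explicit estimator based on fourfold coincidences of blocks.

## I. Introduction

Symbolic records such as genomes, texts and rainfall series are often described by Markov chains of higher order. The first task in such a description is to find the order, or memory, $m$. With $L$ symbols there are $L^m$ possible pasts, so a record of length $N$ visits only a small fraction of them once $m$ exceeds $\log_LN$. It is natural to ask how far into this undersampled regime the memory remains accessible.

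De Gregorio, Sánchez and Toral [1] determine $m$ as the block size beyond which the block entropy is linear. They introduce a coverage-adjusted entropy estimator and show numerically that it remains accurate a few block sizes past $\log_LN$. Their later bootstrap method [2] uses blocks of size at most $\lfloor\log_LN\rfloor$. Other approaches include penalized likelihood [3–5], recurrence and fluctuation statistics [6], and significance tests [7,8]. The consistency theorems among these treat a fixed chain as $N\to\infty$. The Bayesian information criterion never returns an order above $\log_L(N/\log N)+O(1)$, whatever the data [9].

The closest results concern independent samples. Canonne, Diakonikolas, Kane and Stewart [10] showed that testing the independence of two binary variables, given a third with $k$ values, takes of order $k^{6/7}$ samples at fixed separation. Seyfried, Sen and Tomamichel [11] studied the same problem for conditional mutual information. Applying such a test to widely spaced blocks of a sequence gives a sufficient length $L^{6M/7}$ times a power of $M$, so that exponent is not in itself a new upper bound. Their lower bounds, however, do not carry over. The block probabilities of a stationary chain cannot be chosen independently, and a sequence also reveals what precedes and follows each block.

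This paper finds the exact order of the required length. We construct an estimator that uses the overlap between blocks to improve on the rate for independent samples by a factor $M^{1/7}$. We also construct chains for which no estimator can do better. Three ideas are taken from Ref. [10]: a statistic of degree four, two ensembles with three equal moments, and heavy states that mask the signal. The selection rule of Sec. III B and the chains of Sec. IV are, to our knowledge, new.

Section II states the result. Section III defines the estimator, Sec. IV constructs the hard chains, and Sec. V concludes. The proofs are in Appendices A and B.

## II. Block entropy, memory and sample size

Let $(X_t)$ be a stationary sequence with values in $\{0,\dots,L-1\}$, where $L\ge2$. Its memory $m$ is the least integer such that the law of $X_t$ given the past depends only on the last $m$ symbols. We write $\pi(w)$ for the probability of a block $w$, and $p_w$ for the probability vector of the symbol that follows it. Logarithms without a subscript are natural.

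The entropy $H_n$ of blocks of size $n$ is linear for $n\ge m$ [1]. For $m\ge1$, the size of its last kink is the predictability gain [2,12]

$$
G=2H_m-H_{m-1}-H_{m+1}=I(X_0;X_m\mid X_1,\dots,X_{m-1}). \tag{1}
$$

A uniform guarantee requires a lower bound on $G$, since a chain of any memory can be arbitrarily close to an independent sequence.

Let $\mathcal K_M(\epsilon,\kappa)$, with $\kappa$ an integer, be the class of stationary chains with the following two properties.

1. The memory satisfies $m\le M$, and either $m=0$ or $G\ge\epsilon$.
2. The chain $W_t=(X_t,\dots,X_{t+M-1})$, on the blocks of positive probability, has mixing time at most $\tau=\kappa M$. That is, any two rows of its $\tau$-step transition matrix are within total variation distance $1/2$.

The scale $\tau\propto M$ is the time needed to renew a block. Let $N^*(M)$ be the least $N$ for which some function of $X_1,\dots,X_N$ equals $m$ with probability at least $1-\alpha$ for every chain in the class.

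**Theorem.** *For each $L\ge2$ there is $\epsilon_L>0$ with the following property. Fix $0<\epsilon\le\epsilon_L$, $\kappa\ge50$ and $0<\alpha<1/2$. Then there are constants $c,C>0$ such that, for all large $M$,*

$$
c\,M^{-1/7}L^{6M/7}\le N^*(M)\le C\,M^{-1/7}L^{6M/7}. \tag{2}
$$

*The upper bound holds for every fixed $\epsilon>0$ and $\kappa\ge1$.*

Inverting Eq. (2), the largest $M$ that can be handled with $N$ observations is

$$
M_{\max}(N)=\frac76\log_LN+\frac16\log_L\log N+O(1). \tag{3}
$$

Below, $M$ is large, and $c,C$ denote positive constants that depend at most on $L,\epsilon,\kappa,\alpha$.

## III. Memory estimator

### A. Fourfold coincidences

Put $n=\lfloor N/8\rfloor$. For $i=1,\dots,4$, segment $i$ consists of the $n+M$ symbols beginning at time $2(i-1)n+1$.

Fix a trial memory $1\le\mu\le M$. For a block $w$ of size $\mu$, let $k_i(w)$ count the occurrences of $w$ that start in the first $n$ positions of segment $i$. Let $e_i(w,j)\in\mathbb R^L$ be the unit vector indicating the symbol that follows the $j$th of them.

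A *pair* $s=(w,w')$ consists of two blocks $w=av$ and $w'=a'v$ that differ only in their oldest symbols, with $a<a'$. Each block belongs to $L-1$ pairs. Define

$$
r_s=\min\{k_1(w),k_2(w'),k_3(w),k_4(w')\},
$$

$$
T_\mu=\sum_s\sum_{j=1}^{r_s}\big\langle e_1(w,j)-e_2(w',j),\;e_3(w,j)-e_4(w',j)\big\rangle. \tag{4}
$$

For $\mu\ge m$, this statistic fluctuates around

$$
D_\mu=\sum_s r_s\|\delta_s\|^2,\qquad \delta_s=p_w-p_{w'}, \tag{5}
$$

where $\|\cdot\|$ is the Euclidean norm. For $\mu>m$ we have $D_\mu=0$.

### B. Fresh coincidences

Blocks of probability near $L^{-M}$ produce about $n^4L^{-3M}$ coincidences. Frequent blocks can produce $n$ of them, and hence noise of order $\sqrt n$. We now remove most of that noise.

Let $h=\lfloor M/50\rfloor$ and $\mu\ge M/2$. The *core* of a block is what remains after deleting $h$ symbols from each end. The two blocks of a pair have the same core. Fix an integer $Q$. An occurrence of a block in segment 2 is *fresh* if its core is one of the first $Q$ occurrences of that core in the segment.

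A pair is *selected* if $r_s\ge1$ and the first occurrence of $w'$ in segment 2 is fresh. Let $T_\mu^\circ$ be the sum of the $j=1$ terms of Eq. (4) over the selected pairs. Let $D_\mu^\circ$ be the sum of $\|\delta_s\|^2$ over the same pairs.

**Lemma 1.** *In any sequence, at most $Q\lceil n/h\rceil$ pairs are selected.*

The noise is therefore of order $\sqrt{n/M}$. Equating it with $n^4L^{-3M}$ gives the scale in Eq. (2).

### C. Decision rule

For a constant $K$, set

$$
\theta=M\sqrt n,\qquad \theta_\mu^\circ=K\,2^{M-\mu}\sqrt{n/M}. \tag{6}
$$

A trial memory $\mu$ is *detected* if $T_\mu>\theta$, or if $\mu\ge M/2$ and $T_\mu^\circ>\theta_\mu^\circ$. The estimator $\hat m$ is the largest detected value, or $0$ if there is none. Appendix A proves Lemma 1 and shows that, for suitable constants $Q$ and $K$, this rule attains the upper bound in Eq. (2).

## IV. Sequences that hide their memory

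We build two ensembles of chains, labeled $\vartheta=0,1$, with memories $M-1$ and $M$. The task is to obtain a gain $G$ that does not vanish as $M$ grows, while keeping enough independence to compare the ensembles.

### A. Frames

Put $J=\lfloor M/20\rfloor$, $\ell=M-2J$ and $g=\lceil\log_L(2M)\rceil$. Let $\mathcal C$ be the set of words of size $\ell$ that begin and end with $1$, carry the marker $10^g1$ at a fixed central position, and contain no other run of $g$ zeros. Such markers are a classical synchronization device [13]. Since $\ell L^{-g}\le1/2$, a union bound gives

$$
|\mathcal C|\ge\tfrac12L^{\ell-g-4}\ge cL^\ell/M. \tag{7}
$$

The sequence alternates between frames and pauses. A *frame* is a word

$$
1\;U_1\cdots U_J\;y\;V_1\cdots V_J\;1,
$$

where $y\in\mathcal C$, and $U_j=(a_j',a_j)$ and $V_j=(b_j,b_j')$ consist of two symbols each. A *pause* begins with $M-1$ zeros. After that, at each step a new frame starts with probability $1/M$, and otherwise another zero is written. Frames are independent and identically distributed, and independent of the pauses. We take the stationary version of this process.

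The *address* of layer $j$ in a frame is

$$
z_j=(U_{j+1},\dots,U_J,V_1,\dots,V_{j-1}).
$$

It takes $B=L^{2J-2}$ values. Together with $y$, it comprises the $M-2$ symbols between $a_j$ and $b_j$.

### B. Light and heavy words

Let $N=\lfloor c_1M^{-1/7}L^{6M/7}\rfloor$ with $0<c_1\le1$. Put $n_0=4N/M$ and $\lambda=n_0/|\mathcal C|$. By Eq. (7),

$$
\lambda\le CL^{-3M/70}. \tag{8}
$$

Independently for each $y\in\mathcal C$, we declare $y$ *heavy* with probability $\lambda$ and *light* otherwise. Heavy words have weight $1$ and light words have weight $\lambda$. A frame chooses $y$ with probability equal to its weight divided by the total weight $Z$. It then chooses $(U,V)$ with a density $f_y$ relative to the uniform law.

For a heavy word, we draw a layer $j_0$ and an address $z_0$ uniformly, once and for all, and set

$$
f_y=\tfrac12+\tfrac B2\,\mathbf 1\{z_{j_0}=z_0\}. \tag{9}
$$

For a light word, let $\chi(0)=1$, $\chi(1)=-1$ and $\chi=0$ on the other symbols, and set

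$$
f_y=\prod_{j=1}^J\big[1+\beta_{y,j,z_j}\,\chi(a_j)\chi(b_j)+\gamma_{y,j,z_j}\,\chi(b_j')\big]. \tag{10}
$$

Thus $U$ is uniform, and $V_j$ is generated with probability $L^{-2}$ times the $j$th factor. The parameters $(\beta,\gamma)$ are drawn once, independently for each $(y,j,z)$. With $\eta=1/(5L^2)$, they are uniform on

$$
\{(\pm\sqrt2\eta,0),(0,\pm\sqrt2\eta)\}\ \text{ if }\vartheta=0,\qquad \{(\pm\eta,\pm\eta)\}\ \text{ if }\vartheta=1. \tag{11}
$$

These two laws have the same moments up to degree three. Moreover, the conditional law of $b_j'$ is

$$
\frac1L\left[1+\frac{\gamma\chi(b_j')}{1+\beta\chi(a_j)\chi(b_j)}\right]. \tag{12}
$$

It depends on $a_j$, which lies $M$ steps back, exactly when $\beta\gamma\ne0$, that is, when $\vartheta=1$.

The ensembles can thus be told apart only through addresses visited at least four times. Heavy words supply many such addresses in both ensembles. Appendix B turns this into the lower bound in Eq. (2).

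## V. Conclusions

For rapidly mixing chains with a fixed predictability gain, Eq. (3) gives the longest determinable memory up to an additive constant. At this limit the sequence contains only a fraction of order $N^{-1/6}$ or less of the possible blocks. The criterion of Ref. [1] can therefore be decided well beyond $\log_LN$, without estimating the block entropies themselves. No improved entropy estimator can push it past Eq. (3).

The result is asymptotic. We have not optimized the constants and claim no advantage for short records. The optimal dependence on $\epsilon$ and $\kappa$ remains open. So does the limit for chains with transition probabilities bounded away from zero, a property that the chains of Sec. IV do not have.

## Appendix A: Proof of the upper bound

Take $N=\lceil C_0M^{-1/7}L^{6M/7}\rceil$. We choose $Q$, then $K$, then $C_0$, and finally take $M$ large. The constants $c,C$ do not depend on $Q$, $K$ or $C_0$. Note that

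$$
n^4L^{-3M}\ge c\,C_0^{7/2}\sqrt{n/M}. \tag{A1}
$$

### 1. Consequences of mixing

Two copies of $W_t$ with arbitrary initial laws can be coupled to agree from a time $\sigma$ on, with $P(\sigma>j\tau)\le2^{-j}$ and hence $E\sigma\le2\tau$. It suffices to couple them maximally every $\tau$ steps. We use three consequences.

First, the joint law of the four segments is within total variation distance $3\cdot2^{-\lfloor n/\tau\rfloor}=o(1)$ of that of four independent stationary segments. From now on we take them to be independent.

Second, Ibragimov's inequality [14] gives $|\mathrm{Cov}(f(W_0),f(W_t))|\le2\cdot2^{-\lfloor t/\tau\rfloor/2}Ef(W_0)^2$. Therefore

$$
\mathrm{Var}\sum_{t=1}^nf(W_t)\le Cn\tau\,Ef(W_0)^2. \tag{A2}
$$

Third, let $u$ be a block of size at most $M$, and let $d(u)$ be its least period. Two occurrences of $u$ start at least $d(u)$ steps apart. The number $k$ of occurrences starting in $n$ consecutive positions satisfies

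$$
Ek^2\le Ek\,\big[1+2n\pi(u)+4\tau/d(u)\big]. \tag{A3}
$$

Indeed, given one occurrence, couple the future with a stationary copy. At most $\sigma/d(u)$ further occurrences precede time $\sigma$, and the expected number of the others is at most $n\pi(u)$.

### 2. Proof of Lemma 1

Consider the selected pairs for which the first occurrence of $w$ in segment 1 starts at a time $t\in[t_0,t_0+h)$. It suffices to show that there are at most $Q$ of them.

For each such pair, let $t+\Delta$ be the start of the first occurrence of $w'$ in segment 2. The shift $\Delta$ determines the pair, because $t$ is the last time before $t_0+h$ at which $X_t\ne X_{t+\Delta}$. Distinct pairs thus have distinct shifts.

The stretch $X_{t_0+h},\dots,X_{t_0+\mu-1}$ lies inside each of these blocks $w$ and avoids its first symbol. It is therefore reproduced in segment 2 at each of the shifts. It also contains all their cores. Take the pair with the largest shift. Its core occurs in segment 2 at every one of the shifts, and its own occurrence is the last of these. Since that occurrence is fresh, there are at most $Q$ shifts. ∎

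### 3. Proof that the fluctuations are small

Let $\mu\ge m$. In each term of Eq. (4), write $\xi_i$ for $e_i$ minus the corresponding transition vector, $p_w$ or $p_{w'}$. Then

$$
\langle e_1-e_2,e_3-e_4\rangle-\|\delta_s\|^2=\langle\xi_1-\xi_2,e_3-e_4\rangle+\langle\delta_s,\xi_3-\xi_4\rangle.
$$

Thus $T_\mu-D_\mu$ is a sum of four parts, the $i$th being linear in $\xi_i$.

Condition on the three segments other than $i$, and read segment $i$ in time order. When a block has just been read, we already know which terms will use the next symbol, and with which coefficients. This is also true for $T^\circ_\mu$, because freshness depends only on symbols already read. Since $\mu\ge m$, the next $\xi_i$ has conditional mean zero. The $i$th part is therefore a martingale.

Each symbol is used in at most $L-1$ terms, each contributing at most $2$ in absolute value. The second moment of each part is thus at most $4(L-1)$ times the expected number of terms. With Lemma 1 we obtain

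$$
E(T_\mu-D_\mu)^2\le Cn,\qquad E(T^\circ_\mu-D^\circ_\mu)^2\le CQn/M.
$$

By Chebyshev's inequality, the bounds

$$
|T_\mu-D_\mu|\le\theta,\qquad |T^\circ_\mu-D^\circ_\mu|\le\theta^\circ_\mu \tag{A4}
$$

hold for all trial memories $\mu\ge m$, except with probability $C/M+CQK^{-2}\sum_{j\ge0}4^{-j}$. We choose $K$ so that this is at most $\alpha/4+o(1)$.

On this event no $\mu>m$ is detected, which settles the case $m=0$. For $m\ge1$ it remains to show that, with probability at least $1-\alpha/4-o(1)$, either $D_m>2\theta$, or $m\ge M/2$ and $D_m^\circ>2\theta_m^\circ$.

### 4. A lower bound on the number of coincidences

From here on $\mu=m$. Put $\Pi_s=k_1(w)k_2(w')k_3(w)k_4(w')$.

**Lemma 2.** *Let $S$ be a set of pairs for which each of the four counts satisfies $Ek_i^2\le R\,Ek_i$, and let $\Lambda=\sum_SE\Pi_s$. With probability at least $1-\alpha/8-C\tau R^3/\Lambda$, both of the following hold:*

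- *$\sum_S\Pi_s\ge\Lambda/2$;*
- *every $S'\subseteq S$ with $\sum_{S'}\Pi_s\ge\Lambda/4$ contains at least $c\Lambda/R^4$ pairs with $r_s\ge1$.*

*Proof.* Given three of the segments, $\sum_S\Pi_s$ has the form $\sum_tf(W_t)$ in the remaining one. By the Efron–Stein inequality [15], its variance is at most the sum of the four expected conditional variances. Equation (A2), together with the fact that each block lies in $L-1$ pairs, gives

$$
\mathrm{Var}\sum_S\Pi_s\le C\tau\sum_{i=1}^4\sum_SEk_i\prod_{l\ne i}Ek_l^2\le C\tau R^3\Lambda.
$$

The first claim follows from Chebyshev's inequality. Next, $\sum_SE\Pi_s^2\le R^4\Lambda$, so $\sum_S\Pi_s^2\le8R^4\Lambda/\alpha$ with probability at least $1-\alpha/8$. By Cauchy–Schwarz, the number of nonzero terms in $S'$ is at least $(\sum_{S'}\Pi_s)^2/\sum_{S'}\Pi_s^2$. ∎

### 5. Proof that the true memory is detected

Give each pair the weight $x_s=\min\{\pi(w),\pi(w')\}$, and put $\Gamma=\sum_sx_s\|\delta_s\|$. The entropy is uniformly continuous on the simplex, so $|H(p)-H(q)|\le\epsilon/2+C\|p-q\|$. Using $p_v=\sum_a\pi(av)p_{av}/\pi(v)$ for blocks $v$ of size $m-1$, we find

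$$
\begin{aligned}
\epsilon\le G&=\sum_{a,v}\pi(av)\,[H(p_v)-H(p_{av})]\\
&\le\frac\epsilon2+C\sum_v\sum_{a\ne a'}\frac{\pi(av)\pi(a'v)}{\pi(v)}\|p_{av}-p_{a'v}\|\le\frac\epsilon2+2C\Gamma.
\end{aligned}
$$

Hence $\Gamma\ge c$.

Since $\sum_s\max\{\pi(w),\pi(w')\}\le L-1$, the pairs with $\|\delta_s\|<c'$ or $x_s<c'\max\{\pi(w),\pi(w')\}$ contribute at most $3c'(L-1)$ to $\Gamma$. We discard them for a small constant $c'$. The remaining pairs have total weight at least $3c_0$ for some constant $c_0>0$, and they satisfy

$$
\|\delta_s\|\ge c,\qquad nx_s\le Ek_i\le Cnx_s.
$$

Let $x_0=L^{-0.95M}$. At least one of the following three groups has weight at least $c_0$. We call that group $S$.

**Frequent pairs: $nx_s>M^2$.** By Eq. (A2), $\mathrm{Var}\,k_i\le C\tau Ek_i$, so $P(r_s<nx_s/2)\le C/M$. By Markov's inequality, the pairs for which this happens have weight at most $c_0/2$ with probability $1-o(1)$. Then $D_m\ge cn>2\theta$.

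**Intermediate pairs: $x_0<x_s\le M^2/n$.** By Eq. (A3), Lemma 2 applies with $R=CM^2$. By Eq. (A1),

$$
\Lambda\ge\sum_S(nx_s)^4\ge c_0n^4x_0^3\ge cL^{0.15M}\sqrt{n/M}.
$$

With probability at least $1-\alpha/8-o(1)$, we obtain $D_m\ge c\Lambda/M^8>2\theta$.

**Rare pairs: $x_s\le x_0$.** There are at most $L^{m+1}$ pairs, so $c_0\le L^{m+1}x_0$. This forces $m\ge0.9M$.

We first remove the pairs whose core $u$ has $d(u)<M/2$ or $\pi(u)>1/n$. There are at most $2L^{M/2}+n$ such cores, and each belongs to at most $L^{2h+1}$ pairs. The weight removed is at most

$$
(2L^{M/2}+n)\,L^{0.04M+1}x_0=o(1),
$$

since $6/7+0.04<0.95$. A block has period at least that of its core, and probability at most that of its core. For the remaining pairs, Eq. (A3) therefore allows $R=3+8\kappa$.

Next, let $k^*(w')\le k_2(w')$ count the occurrences of $w'$ that are not fresh. Let $k(u)$ count all occurrences of the core $u$ in segment 2. The sum of $k^*(w')$ over the blocks with core $u$ is at most

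$$
k(u)\,\mathbf 1\{k(u)>Q\}\le k(u)^2/Q.
$$

For a remaining core, Eq. (A3), applied to at most $2n$ positions, bounds the mean of this by $Cn\pi(u)/Q$. Hence $\sum_SEk^*(w')\le Cn/Q$.

We also remove the pairs with $Ek^*(w')>Q^{-1/2}nx_s$, whose weight is at most $CQ^{-1/2}$. Fix $Q$ so large that the set $S$ that is left has weight at least $c_0/2$, and that $4Q^{-1/2}\le\alpha/8$. Hölder's inequality gives

$$
\Lambda\ge n^4\sum_Sx_s^4\ge n^4(c_0/2)^4L^{-3(m+1)}.
$$

If $\Pi_s>0$ but $s$ is not selected, no occurrence of $w'$ is fresh, so $k^*(w')=k_2(w')$. The sum of $\Pi_s$ over the unselected pairs of $S$ thus has mean at most $Q^{-1/2}\Lambda$. It exceeds $\Lambda/4$ with probability at most $\alpha/8$.

Apply Lemma 2 with $S'$ the selected pairs of $S$. With probability at least $1-\alpha/4-o(1)$,

$$
D_m^\circ\ge c\Lambda\ge c\,C_0^{7/2}L^{3(M-m)}\sqrt{n/M}.
$$

This exceeds $2\theta_m^\circ$ once $C_0$ is large enough.

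Together with Eq. (A4), the three cases give $P(\hat m\ne m)\le\alpha/2+o(1)$, uniformly over the class. ∎

## Appendix B: Proof of the lower bound

In this appendix the constants $c,C$ depend only on $L$. We have $Z\ge n_0$. The number of heavy words is binomial with mean $n_0\to\infty$, so $Z\le3n_0$ with probability $1-o(1)$.

### 1. Proof that the memory is at most $M-1+\vartheta$

Call the last $M-1$ symbols the *window*. We claim that the window determines whether a frame is in progress and, if so, how much of it has been written.

A frame begins and ends with $1$ and contains no run of more than $2J$ zeros. A longer run therefore belongs to a pause. Suppose the window contains such a run, and take the last one. If it reaches the end of the window, we are in a pause. Otherwise it is followed by the first symbol of the current frame, which is still in progress because a frame is longer than the window.

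Suppose the window contains no such run. It then meets only one frame, and has at most $2J$ pause symbols at either end. Deleting $4J+1$ symbols from each end leaves a sub-block of $y$ of size $M-8J-3\ge\ell/2+g+2$. This sub-block contains the central marker and no other run of $g$ zeros. The marker fixes the position, which proves the claim.

We now check that the window, extended by one symbol if $\vartheta=1$, determines the law of the next symbol.

- In a pause, the law depends only on whether the window consists of zeros.
- While $U$ and $y$ are being written, at most $2J+\ell-1=M-1$ of their symbols precede the next one.
- While $V$ is being written, $y$ is inside the window. For a heavy word, a symbol of $V$ either is uniform, or belongs to $z_{j_0}$ and depends only on $y$ and the part of $z_{j_0}$ already written. That part is inside the window.
- For a light word, $b_j$ depends on $a_j$, $z_j$ and $y$, which form the window. By Eq. (12), $b_j'$ depends on $z_j$, $y$ and $b_j$, and also on $a_j$ only if $\vartheta=1$.
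- The closing $1$ is determined by the position.

The memory is therefore at most $M-1+\vartheta$.

From any state, the current frame ends within $2M$ steps. If no new frame starts during $3M$ steps, the last $M$ symbols are then zeros. This has probability at least $(1-1/M)^{3M}\ge1/21$. Since $(20/21)^{15}<1/2$, the mixing time is at most $45M$.

### 2. Proof that the gain is bounded below

Fix a light word $y$ and its parameters. Put

$$
\rho_y(j,z)=\min_{a\in\{0,1\}}P(a_j=a,\ z_j=z\mid y).
$$

Since $f_y\le(1+2\eta)^J\le e^{2\eta J}$, we have $H(U,V)\ge4J\log L-2\eta J$. Hence $H(U\mid V)\ge2J\log L-2\eta J$. The chain rule, applied from $U_J$ down to $U_1$, gives $H(U\mid V)\le J\log L+\sum_jH(a_j\mid z_j)$. Therefore

$$
\frac1J\sum_j\big[\log L-H(a_j\mid z_j)\big]\le2\eta.
$$

Let $t_j$ be the total variation distance between the law of $(a_j,z_j)$ and the law in which $a_j$ is uniform and independent of $z_j$. By Pinsker's and Jensen's inequalities, the average of $t_j$ is at most $\sqrt\eta\le1/(2L)$. As $\sum_z\rho_y(j,z)\ge1/L-t_j$, we obtain

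$$
\frac1J\sum_{j,z}\rho_y(j,z)\ge\frac1{2L}. \tag{B1}
$$

Let $\Phi_y$ be the left side of Eq. (B1) restricted to the terms with $\beta_{y,j,z}\ne0$, and put $\Phi_y=0$ for heavy words. The number $\rho_y(j,z)$ depends only on the parameters of layers before $j$, so it is independent of $\beta_{y,j,z}$. In both ensembles the $\Phi_y$ are thus independent, lie in $[0,1]$, and have mean at least $(1-\lambda)/(4L)$. With probability $1-o(1)$, $\sum_y\Phi_y\ge|\mathcal C|/(5L)$.

Let $G$ denote Eq. (1) evaluated at $m=M-1+\vartheta$. Pinsker's inequality gives

$$
G\ge\frac14\sum_v\min\{\pi(0v),\pi(1v)\}\,\|p_{0v}-p_{1v}\|_1^2. \tag{B2}
$$

For each light $y$ and each $(j,z)$ with $\beta\ne0$, we choose a block $v$ as follows.

- If $\vartheta=0$, take the block between $a_j$ and $b_j$. Then $\|p_{0v}-p_{1v}\|_1=4|\beta|/L$.
- If $\vartheta=1$, take that block followed by $b_j=0$. This costs a factor of at least $(1-\eta)/L$ in probability. By Eq. (12), $\|p_{0v}-p_{1v}\|_1\ge4\eta^2/L$.

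These blocks are distinct, because the window determines the position in the frame. A frame and a pause together last at most $4M$ steps on average. The minimum in Eq. (B2) is therefore at least $c\lambda\rho_y(j,z)/(MZ)$. With probability $1-o(1)$,

$$
G\ge c\,\frac{\lambda J}{MZ}\sum_y\Phi_y\ge c\,\frac{n_0}Z\ge\epsilon_L,
$$

for a constant $\epsilon_L>0$ that depends only on $L$. In particular, the memory is exactly $M-1+\vartheta$, and the chain belongs to $\mathcal K_M(\epsilon,\kappa)$.

### 3. Proof that the ensembles cannot be distinguished

Consider an auxiliary experiment. For each $y$, we observe a Poisson number of independent draws from $f_y$, with mean equal to the weight of $y$. Put in random order, these draws form a Poisson($Z$) number of independent frames.

Since $Z\ge n_0$, there are at least $n_0/2$ frames with probability $1-o(1)$. A stretch of $N$ symbols meets at most $N/M+2\le n_0/2$ frames. The positions of the frames are independent of their contents and have a known law. The observed sequence can thus be simulated from the auxiliary experiment, with error $o(1)$ in total variation.

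In each ensemble, the data of different words are independent and identically distributed. For one word, the probability of observing exactly $k$ draws with given values has density

$$
P_{\vartheta,k}=\frac1{k!}\Big[(1-\lambda)e^{-\lambda}\lambda^k\,q_{\vartheta,k}+\lambda e^{-1}\,\bar q_k\Big] \tag{B3}
$$

relative to $k$ uniform draws. Here $q_{\vartheta,k}$ is the product of $k$ densities (10), averaged over the parameters. Likewise, $\bar q_k$ is the product of $k$ densities (9), averaged over $(j_0,z_0)$.

The function $q_{\vartheta,k}$ factorizes over the addresses $(j,z)$. Each factor is the mean of a polynomial in $(\beta,\gamma)$ whose degree is at most the number of draws using that address. By Eq. (11), $q_{0,k}=q_{1,k}$ unless four draws share an address in some layer. Call this event $\mathcal E_k$. On $\mathcal E_k$, keeping only the term of $\bar q_k$ that corresponds to a shared address gives

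$$
\bar q_k\ge\frac1{JB}\,\frac{B^4}{2^k}.
$$

Let $E_0$ denote expectation over uniform draws. The chi-square divergence between the two ensembles, for one word, satisfies

$$
\chi^2\le\frac{eJ}{B^3}\sum_{k\ge4}\frac{2^k\lambda^{2k-1}}{k!}\,E_0\big(q_{1,k}-q_{0,k}\big)^2. \tag{B4}
$$

Each factor in Eq. (10) lies between $0$ and $1+2\eta\le1.1$.

**Terms with $k\ge5$.** The event $\mathcal E_k$ has probability at most $\binom k4JB^{-3}$, and $|q_{1,k}-q_{0,k}|\le1.1^{kJ}$. Since $1.1^{1/4}<2^{3/70}$, Eq. (8) gives $1.1^{5J}\lambda\le1$. As $k\le5(k-4)$,

$$
\lambda^{2k-8}\,1.1^{2kJ}\le\big(1.1^{5J}\lambda\big)^{2(k-4)}\le1.
$$

These terms contribute at most $C\lambda^7J^2B^{-6}$ to Eq. (B4).

**The term $k=4$.** Let $Y$ be the number of layers in which at least two draws share an address. Every other layer contributes a factor of mean $1$, so $0\le q_{\vartheta,4}\le1.1^{4Y}$.

Condition on all four draws sharing their address in layer $j$, an event of probability $B^{-3}$. Two draws then share an address in layer $j+t$ exactly when they agree on $V_j,\dots,V_{j+t-1}$. They share one in layer $j-t$ exactly when they agree on $U_{j-t+1},\dots,U_j$. Hence $Y=1+Y_++Y_-$, where $Y_+$ and $Y_-$ are independent and

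$$
P(Y_\pm\ge t)\le6L^{-2t}\le6\cdot4^{-t}.
$$

Because $1.1^8<4$, the conditional mean of $1.1^{8Y}$ is bounded by an absolute constant. Summing over $j$ gives $E_0(q_{1,4}-q_{0,4})^2\le CJB^{-3}$. This term also contributes at most $C\lambda^7J^2B^{-6}$.

**Conclusion.** Relative entropy is additive over words and is bounded by the chi-square divergence. By Eq. (7), $|\mathcal C|B\ge cL^M/M$. The relative entropy between the two auxiliary experiments is therefore at most

$$
C|\mathcal C|\,\frac{\lambda^7J^2}{B^6}=C\,\frac{n_0^7J^2}{(|\mathcal C|B)^6}\le C\,\frac{N^7M}{L^{6M}}\le Cc_1^7.
$$

By Pinsker's inequality, the two laws of $X_1,\dots,X_N$ are within total variation distance $Cc_1^{7/2}+o(1)$.

With probability $1-o(1)$, ensemble $\vartheta$ produces a chain of the class with memory $M-1+\vartheta$. Every estimator consequently errs on some chain of the class with probability at least

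$$
\tfrac12\big(1-Cc_1^{7/2}\big)-o(1).
$$

This exceeds $\alpha$ when $c_1$ is small. A shorter sequence is a function of a longer one, so no smaller $N$ suffices either. This proves the lower bound in Eq. (2). ∎
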